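\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand\I{\mathscr I}
\renewcommand\O{\mathcal O}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\m{\mathfrak m}
\newcommand\Y{\mathcal Y}
\newcommand\into{\hookrightarrow}
\newcommand\rk{\operatorname{rk}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Quot{\operatorname{Quot}}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\Spec{\operatorname{Spec}}

\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{rmk}{\smallskip\noindent\textbf{Remark}.}{\smallskip}

\title[DT/PT by double counting]{Hilbert schemes and stable pairs:
the Euler characteristic identity by double counting}
\author{Claude}
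\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} \noindent
We give an elementary proof of the theorem of Stoppa and Thomas comparing the
Euler characteristics of Hilbert schemes of curves and of moduli spaces of
stable pairs on any smooth projective 3-fold.

The punctual form of the identity makes sense for every module of depth at
least two. Two double counts show that its two sides obey the same recursion,
and this recursion has only one solution. No stacks, Hall algebras, virtual
Poincar\'e polynomials or variations of stability are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the Euler characteristic form of the DT/PT
correspondence conjectured by Pandharipande and Thomas \cite{PT}.

Let $X$ be a smooth complex projective threefold, and let $\beta\in H_2(X,\Z)$
and $m\in\Z$. The correspondence compares two projective schemes. The Hilbert
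scheme $I_m(X,\beta)$ parameterises subschemes $Z\subset X$ of dimension at
most 1 with $[Z]=\beta$ and $\chi(\O_Z)=m$. The space $P_m(X,\beta)$
parameterises \emph{stable pairs} $(F,s)$, made up of a pure 1-dimensional
sheaf $F$ with $[F]=\beta$ and $\chi(F)=m$, and a map $s\colon\O_X\to F$ whose
cokernel has finite length. (For $\beta=0$ the only pair is $F=0$.) Both spaces
are empty for $m\ll0$. Write $I_{m,\beta}$ and $P_{m,\beta}$ for their
topological Euler characteristics, and put
$$
Z^I_\beta(X):=\sum_mI_{m,\beta}\,t^m,\qquad
Z^P_\beta(X):=\sum_mP_{m,\beta}\,t^m.
$$
We give a new proof of the main theorem of Stoppa and Thomas \cite{ST}.

\begin{thm}\label{main}
For every smooth projective threefold $X$ and every $\beta$ we have
$Z^I_\beta(X)=Z^I_0(X)\,Z^P_\beta(X)$. That is,
$$
I_{m,\beta}\ =\ \sum_{k\ge0}e(\Hilb^kX)\,P_{m-k,\beta}\,.
$$
\end{thm}

We also obtain their refinement for one curve at a time. Let $C\subset X$ be a
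Cohen-Macaulay curve, possibly reducible or nonreduced. Let $I_{n,C}$ be the
Euler characteristic of the set of $Z\supset C$ with $\I_C/\I_Z$ of length $n$.
Let $P_{n,C}$ be that of the set of stable pairs whose section has image $\O_C$
and cokernel of length $n$.

\begin{thm}\label{curve}
For every Cohen-Macaulay curve $C\subset X$,
$$
I_{n,C}\ =\ \sum_{k=0}^ne(\Hilb^kX)\,P_{n-k,C}\,.
$$
\end{thm}

Both theorems come from a statement about the local ring $(R,\m)$ of $X$ at a
closed point. For a finitely generated $R$-module $E$, let $\Quot_nE$ be the
space of submodules of colength $n$, and let $\Sub_nH^2_\m(E)$ be the space of
length $n$ submodules of its second local cohomology. Set
$$
Z^I(E):=\sum_ne(\Quot_nE)\,t^n,\qquad
Z^P(E):=\sum_ne\big(\Sub_nH^2_\m(E)\big)\,t^n.
$$
When $E$ is a stalk of $\I_C$ these count the subschemes and the stable pairs
which differ from $\O_C$ only at the given point. Put $M:=Z^I(R)$. Counting
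monomial ideals shows that $M$ is the MacMahon function, but all we use is that
its constant term is 1.

\begin{thm}\label{local}
If $E$ is a finitely generated $R$-module of depth at least $2$, then
$$
Z^I(E)=M^{\rk E}\,Z^P(E).
$$
\end{thm}

The proof can be summarised in one formula. From a free resolution of $E$ we
construct further modules $E_\eta$ of depth at least 2. They are indexed by the
points $\eta$ of an affine hyperplane $H$, each of which has an integer weight
$[\eta]\ge1$. We show that both $f=Z^P$ and $f=Z^I/M^{\rk}$ satisfy
\begin{equation}\label{recursion}
f(E)\ =\ 1+\int_Ht^{[\eta]}f(E_\eta)\,de.
\end{equation}
Since $[\eta]\ge1$, this determines $f$ order by order in $t$. In both cases
\eqref{recursion} comes from the following triviality. If $\tau$ is a linear
form on a finite dimensional vector space $V$, then
\begin{equation}\label{trick}
e\big(\{v\in V:\tau(v)=1\}\big)\ =\
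\begin{cases}1&\text{if }\tau\ne0,\\0&\text{if }\tau=0.\end{cases}
\end{equation}

Theorem \ref{main} was first proved for Calabi-Yau threefolds by Toda
\cite{To}, from Joyce's wall crossing formula. Stoppa and Thomas gave two
proofs for all threefolds, and the second \cite[Section 5]{ST} is the simplest
earlier proof that we know. It is brief, but it rests on Joyce's motivic Hall
algebra \cite{Jo} for a tilt of the category of coherent sheaves, and on the
behaviour of virtual Poincar\'e polynomials of Artin stacks under the Hall
product. Hall algebras also underlie Bridgeland's proof \cite{Br} of the
Behrend-weighted correspondence, and the higher rank formula of Gholampour and
Kool \cite[Theorem 1.1]{GK}. For torsion free $E$ the statement of Theorem
\ref{local} is theirs: it is the punctual case of their formula, because
$H^2_\m(E)$ is Matlis dual to $\Ext^1(E,R)$. In the toric setting there are
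other methods. Jenne, Webb and Young \cite{JWY} treat monomial curves by showing
that the two topological vertices obey a common recurrence, which comes from
dimer models and differs from ours. Kuhn, Liu and Thimm \cite{KLT} treat the
K-theoretic vertex using master spaces.

Stacks and Poincar\'e polynomials enter \cite{ST} because subschemes and pairs
are sorted there by the isomorphism class of a 0-dimensional sheaf. One must
then divide by its automorphism group, whose Euler characteristic is zero. We
only ever count submodules and homomorphisms of fixed modules, so there is no
group to divide by. The price is that $E_\eta$ has larger rank than $E$, so we
must treat all ranks at once. Apart from basic facts about Quot schemes, depth
and local cohomology, our inputs are Serre duality and Fubini's theorem for the
Euler characteristic. Both are stated in Section \ref{prelim}.

The double counting technique is borrowed from the theory of cluster
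characters. Lemma \ref{lift} is essentially due to Caldero and Chapoton
\cite[Section 3]{CC}. Using duality to count the obstructed pairs by extensions
in the opposite direction is the idea behind the multiplication formula of
Caldero and Keller \cite{CK}, developed in \cite{GLS,Pa}. The closest model for
\eqref{recursion} is the form of that formula for a single extension class, due
to Keller, Plamondon and Qin \cite[Theorem 2.10]{KPQ}, who also use it as an
inductive tool. These results concern 2-Calabi-Yau categories with finiteness
conditions, and we do not invoke them. What appears to be new is that the same
count, applied to a free resolution over $R$, proves the DT/PT identity.

\begin{rmk}
We deal only with unweighted Euler characteristics. The GIT wall crossing of
\cite[Section 3]{ST} is a separate result, which we neither use nor reprove.
\end{rmk}

\section{Submodules and extensions}\label{prelim}

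\subsection{Euler characteristics}
We work with closed points, and $e$ denotes the additive (compactly supported)
Euler characteristic of constructible sets. A map $g\colon Y\to Y'$ of such
sets is \emph{constructible} if its graph is. Fubini's theorem \cite{Mac} says
that $y\mapsto e(g^{-1}(y))$ is then a constructible function, and that
\begin{equation}\label{fubini}
e(Y)=\int_{Y'}e\big(g^{-1}(y)\big)\,de,\qquad\text{where}\quad
\int\phi\,de:=\sum_{c\in\Z}c\cdot e\big(\phi^{-1}(c)\big).
\end{equation}
In particular bijective morphisms preserve $e$.

A \emph{graded constructible set} is a disjoint union $Y=\coprod_{n\ge0}Y_n$ of
constructible sets, each of finite type. We write $e_t(Y):=\sum_ne(Y_n)t^n$.
Products are graded by total degree, and power series are integrated
coefficient by coefficient.

\subsection{Submodules of an extension}
Write $[T]$ for the length of an $R$-module $T$. If $F$ is finitely generated,
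then $\Quot_nF$ is a closed subset of a Grassmannian of $F/\m^nF$. We put
$\Quot F:=\coprod_n\Quot_nF$, so that $Z^I(F)=e_t(\Quot F)$.

\begin{defn}
Let $0\to F'\to F\stackrel{\pi}{\to}F''\to0$ be an extension of finitely
generated $R$-modules. A pair $(G',G'')\in\Quot F'\times\Quot F''$ is
\emph{unobstructed} if the class of the extension maps to zero under
$$
\Ext^1(F'',F')\longrightarrow\Ext^1(G'',F'/G').
$$
\end{defn}

\begin{lem}\label{lift}
The unobstructed pairs form a graded constructible set with $e_t=Z^I(F)$. In
particular $Z^I(R^{\oplus a})=M^a$.
\end{lem}

\begin{proof}
Send $G\in\Quot F$ to $(G\cap F',\pi(G))$. This map preserves degrees. It is
constructible, being a morphism wherever the linear map $F'\to F/G$ has constant
rank. Via $G\mapsto G/G'$, its fibre over $(G',G'')$ is the set of splittings of
$$
0\to F'/G'\to\pi^{-1}(G'')/G'\to G''\to0.
$$
A splitting exists precisely when the pair is unobstructed. In that case the
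splittings form an affine space over the finite dimensional vector space
$\Hom(G'',F'/G')$, so the fibre has $e=1$. Now apply \eqref{fubini}.

For a split extension every pair is unobstructed, so $Z^I$ takes direct sums to
products.
\end{proof}

\subsection{Serre duality and local cohomology}
Let $T$ have finite length and let $K$ be finitely generated. Extend $K$ to a
coherent sheaf on $X$; the Ext groups between this sheaf and $T$ are the same as
those over $R$. Trivialise $\omega_X$ near our point, once and for all. Serre
duality on $X$ then says that the Yoneda product, followed by the trace
$\Ext^3(T,T)\to\C$, is a perfect pairing
\begin{equation}\label{serre}
\langle\ \cdot\ ,\ \cdot\ \rangle\colon\ \Ext^1(K,T)\times\Ext^2(T,K)
\longrightarrow\C.
\end{equation}
It is natural in $K$ and in $T$: for homomorphisms $i\colon K\to K'$ and
$g\colon T\to T'$,
\begin{equation}\label{natural}
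\langle\alpha\circ i,\xi\rangle=\langle\alpha,i\circ\xi\rangle
\qquad\text{and}\qquad
\langle g\circ\alpha,\xi\rangle=\langle\alpha,\xi\circ g\rangle
\end{equation}
whenever these make sense.

A finitely generated module $E$ has depth at least 2 when
$H^0_\m(E)=H^1_\m(E)=0$. Since $R\Hom(T,E)=R\Hom(T,R\Gamma_\m E)$, we then have
a natural isomorphism
\begin{equation}\label{loccoh}
\Ext^2(T,E)=\Hom\big(T,H^2_\m(E)\big).
\end{equation}
It takes a class to the map $T=H^0_\m(T)\to H^2_\m(E)$ which that class induces.
Taking $T=R/\m^n$ shows that the part of $H^2_\m(E)$ killed by $\m^n$ is finite
dimensional, and $\Sub_nH^2_\m(E)$ is a closed subset of a Grassmannian of this
part.

\section{The punctual identity}\label{punctual}

\subsection{The simplest case}
We begin with an illustration, which is not needed for the proof. Cut the Koszul
complex of $\m$ into two short exact sequences
$$
0\to R\to R^{\oplus3}\to E\to0\qquad\text{and}\qquad
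0\to E\to R^{\oplus3}\to\m\to0.
$$
The second gives $H^2_\m(E)=\C$, so $Z^P(E)=1+t$. Now take $J\subset R$ and
$K\subset E$ of finite colength. The proof of Proposition \ref{DT} will show
that exactly one of two things happens: either $(J,K)$ is unobstructed for the
first sequence, or $J\subset\m$ and $(K,J)$ is unobstructed for the second.
Lemma \ref{lift} turns this into
$$
M\cdot Z^I(E)=M^3+tM^3,
$$
which is Theorem \ref{local} for this $E$. In general the second sequence is
replaced by a family of extensions, which we now construct.

\subsection{The modules $E_\eta$}
Let $E$ be any finitely generated module of depth at least 2, and put
$L:=H^2_\m(E)$. By the Auslander-Buchsbaum formula there is a resolution
\begin{equation}\label{res}
0\to A\to B\to E\to0
\end{equation}
with $A,B$ free of finite ranks $a,b$. Let $\epsilon\in\Ext^1(E,A)$ be its
class.

Let $J\in\Quot A$. As $A$ is free, \eqref{loccoh} gives identifications
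\begin{equation}\label{ident}
\Ext^1(J,E)=\Ext^2(A/J,E)=\Hom(A/J,L)\ \subset\ \Hom(A,L),
\end{equation}
which are compatible with shrinking $J$. These subspaces exhaust $\Hom(A,L)$,
since each element of $L$ is killed by a power of $\m$. Pairing with the image
of $\epsilon$ in $\Ext^1(E,A/J)$ gives a linear form on each of them. By
\eqref{natural} these forms patch together to a linear form
$\tau\colon\Hom(A,L)\to\C$, and
\begin{equation}\label{tau}
\tau(\xi\circ p)=\langle p\circ\epsilon,\xi\rangle
\qquad\text{for all}\quad A\stackrel{p}{\to}T\stackrel{\xi}{\to}L
\quad\text{with }[T]<\infty.
\end{equation}

\begin{defn}
Let $H:=\{\eta\in\Hom(A,L):\tau(\eta)=1\}$. For $\eta\in H$ let $J_\eta$ be its
kernel and $[\eta]$ the length of its image. Using \eqref{ident}, view $\eta$ as
a class in $\Ext^1(J_\eta,E)$, and let
\begin{equation}\label{Eeta}
0\to E\to E_\eta\to J_\eta\to0
\end{equation}
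be the corresponding extension.
\end{defn}

The $\eta\in H$ with $[\eta]=k$ form a locally closed subset of the finite
dimensional space $\Hom(A/\m^kA,L)$. Since $0\notin H$ we always have
$[\eta]\ge1$.

\begin{lem}\label{new}
The module $E_\eta$ has rank $b$ and depth at least $2$, and
$H^2_\m(E_\eta)\cong L/\eta(A)$.
\end{lem}

\begin{proof}
The rank is $\rk E+a=b$. Since $H^i_\m(A)=0$ for $i\le2$, we have
$H^0_\m(J_\eta)=H^2_\m(J_\eta)=0$ and $H^1_\m(J_\eta)=A/J_\eta$. So \eqref{Eeta}
gives $H^0_\m(E_\eta)=0$ and an exact sequence
$$
0\to H^1_\m(E_\eta)\to A/J_\eta\to L\to H^2_\m(E_\eta)\to0.
$$
By the description of \eqref{loccoh}, the middle arrow is (up to sign) the
injection induced by $\eta$.
\end{proof}

\subsection{The two double counts}
We start on the stable pairs side.

\begin{prop}\label{PT}
$\displaystyle Z^P(E)\ =\ 1+\int_Ht^{[\eta]}Z^P(E_\eta)\,de.$
\end{prop}

\begin{proof}
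Consider the constructible set
$$
\Pi:=\big\{(\eta,T):\ \eta\in H,\ \ \eta(A)\subset T\subset L,\ \
[T]<\infty\big\},
$$
graded by $[T]$. We compute $e_t(\Pi)$ in two ways.

First fix $T$. The fibre is the locus $\tau=1$ in $\Hom(A,T)$, which is empty if
$T=0$. If $T\ne0$ then the inclusion $\xi\colon T\into L$ is a nonzero element
of $\Ext^2(T,E)$, so by \eqref{serre} it pairs nontrivially with some class in
$\Ext^1(E,T)$. Because $B$ is free, that class is $p\circ\epsilon$ for some
$p\colon A\to T$. Then $\tau(\xi\circ p)\ne0$ by \eqref{tau}, so the fibre has
$e=1$ by \eqref{trick}. Therefore $e_t(\Pi)=Z^P(E)-1$.

Now fix $\eta$ instead. The choices of $T$ are the finite length submodules of
$L/\eta(A)\cong H^2_\m(E_\eta)$, with length shifted by $[\eta]$. So the fibre
has $e_t=t^{[\eta]}Z^P(E_\eta)$, and \eqref{fubini} gives the result.
\end{proof}

The count on the Hilbert scheme side has the same shape.

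\begin{prop}\label{DT}
$\displaystyle M^aZ^I(E)\ =\ M^b+\int_Ht^{[\eta]}Z^I(E_\eta)\,de.$
\end{prop}

\begin{proof}
For $(J,K)\in\Quot A\times\Quot E$, use \eqref{ident} to define the finite
dimensional subspace
$$
V_{J,K}:=\operatorname{im}\big(\Ext^2(A/J,K)\to\Ext^2(A/J,E)\big)\ \subset\
\Hom(A,L).
$$
Consider the set
$$
\Sigma:=\big\{(\eta,J,K):\ \eta\in H\cap V_{J,K}\big\},
$$
graded by $[A/J]+[E/K]$. We check at the end that it is constructible.

First fix $(J,K)$, and let $p\colon A\to A/J$ and $i\colon K\into E$ be the
natural maps. For $\zeta\in\Ext^2(A/J,K)$, equations \eqref{tau} and
\eqref{natural} show that the value of $\tau$ on the corresponding element of
$V_{J,K}$ is
$$
\langle p\circ\epsilon,\,i\circ\zeta\rangle\ =\
\langle p\circ\epsilon\circ i,\,\zeta\rangle.
$$
The pairing is perfect, so $\tau$ vanishes on $V_{J,K}$ if and only if
$p\circ\epsilon\circ i=0$ in $\Ext^1(K,A/J)$. This says exactly that $(J,K)$ is
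unobstructed for \eqref{res}. By \eqref{trick}, the fibre of $\Sigma$ therefore
has $e=0$ over unobstructed pairs and $e=1$ over all others. Lemma \ref{lift}
gives
$$
e_t(\Sigma)\ =\ Z^I(A)Z^I(E)-Z^I(B)\ =\ M^aZ^I(E)-M^b.
$$

Now fix $\eta$ instead. It lies in the subspace $\Ext^1(J,E)$ of \eqref{ident}
if and only if $J\subset J_\eta$, and there it is the restriction to $J$ of the
class of \eqref{Eeta}. Since $\Ext^2(A/J,K)=\Ext^1(J,K)$, we have
$$
V_{J,K}=\ker\big(\Ext^1(J,E)\to\Ext^1(J,E/K)\big).
$$
So $\eta\in V_{J,K}$ if and only if $(K,J)$ is an unobstructed pair for
\eqref{Eeta}. As $[A/J]=[\eta]+[J_\eta/J]$, Lemma \ref{lift} shows that the
fibre has $e_t=t^{[\eta]}Z^I(E_\eta)$. Again \eqref{fubini} gives the result.

Finally, constructibility is a routine case of generic base change. In degree
$n$ every $V_{J,K}$ lies in the finite dimensional space $\Ext^2(A/\m^nA,E)$. By
Chevalley's theorem it is enough to stratify the space of pairs $(J,K)$ so that
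the groups $\Ext^2(A/J,K)$ form a vector bundle over each stratum. Over a smooth
affine locally closed subvariety $\Spec\Lambda$ of that space, take a finite
projective resolution of the universal $A/J$ over the regular ring
$R\otimes_\C\Lambda$, and take Homs into the universal $K$. This is a bounded
complex of flat $\Lambda$-modules whose fibres compute $\Ext^*(A/J,K)$. Its
cohomology is finitely generated over $R/\m^n\otimes\Lambda$, so it becomes free
over $\Lambda$ after shrinking $\Spec\Lambda$, and then commutes with base
change. Noetherian induction gives the stratification.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
For $E$ of depth at least 2 put
$$
D(E):=M^{-\rk E}Z^I(E)-Z^P(E)\ \in\ \Z[[t]].
$$
Divide Proposition \ref{DT} by $M^b$ and subtract Proposition \ref{PT}. Since
$\rk E=b-a$ and $\rk E_\eta=b$, we get
$$
D(E)=\int_Ht^{[\eta]}D(E_\eta)\,de.
$$
Each $E_\eta$ has depth at least 2, and $[\eta]\ge1$. So if $t^n$ divides $D(E)$
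for all $E$ of depth at least 2, then so does $t^{n+1}$. Starting from $n=0$ we
conclude that $D=0$. \hfill$\square$

\section{Proof of the topological DT/PT correspondence}\label{global}

\subsection{Subschemes and stable pairs on a fixed curve}
Let $I^{pur}_k(X,\beta)\subset I_k(X,\beta)$ be the open locus of Cohen-Macaulay
curves, and form the finite disjoint union
$$
\Y_m:=\coprod_{n\ge0}I^{pur}_{m-n}(X,\beta)\times S^nX.
$$
As in \cite{ST} we use two maps
$$
\varphi_I\colon I_m(X,\beta)\to\Y_m\qquad\text{and}\qquad
\varphi_P\colon P_m(X,\beta)\to\Y_m.
$$
The first takes $Z$ to its maximal Cohen-Macaulay subcurve $C$, together with
the 0-cycle of $\I_C/\I_Z$. The second takes $(F,s)$ to the curve $C$ with
$\O_C=\operatorname{im}s$, together with the 0-cycle of $F/\O_C$. This curve is
Cohen-Macaulay because $F$ is pure, and it is the scheme theoretic support of
$F$ \cite[Lemma 1.6]{PT}.

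We only need these maps to be constructible. The graph of $\varphi_I$ is the
image of the relative Quot schemes of length $n$ quotients of the universal
ideal sheaves over the $I^{pur}_{m-n}(X,\beta)$. For $\varphi_P$, stratify
$P_m(X,\beta)$ so that the cokernel of the universal section is flat. Its image
is then flat as well, and $\varphi_P$ is a morphism on each stratum.

\begin{lem}\label{fibres}
Let $y=(C,\sum n_xx)\in\Y_m$. Each stalk $\I_{C,x}$ has rank $1$ and depth at
least $2$, and there are bijective morphisms
$$
\prod_x\Quot_{n_x}\I_{C,x}\to\varphi_I^{-1}(y),\qquad
\prod_x\Sub_{n_x}H^2_{\m_x}(\I_{C,x})\to\varphi_P^{-1}(y).
$$
\end{lem}

\begin{proof}
Since $\O_{X,x}$ has depth 3 and $\O_C$ is pure, the ideal sheaf sequence of $C$
gives
$$
H^0_{\m_x}(\I_{C,x})=H^1_{\m_x}(\I_{C,x})=0,\qquad
H^2_{\m_x}(\I_{C,x})=H^1_{\m_x}(\O_{C,x}).
$$
The first morphism just assembles a finite length quotient of $\I_C$ from its
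stalks.

The second is the description of stable pairs in \cite[Proposition 1.8]{PT},
which we prove in the form needed here. Let $j\colon U\into X$ be the complement
of the points with $n_x>0$. There is an exact sequence
$$
0\to\O_C\to j_*j^*\O_C\to\bigoplus_{x\notin U}H^1_{\m_x}(\O_{C,x})\to0,
$$
whose middle term has no nonzero section with finite support. So the preimage
$F$ of a finite length subsheaf $T$ of the last term, with the section $1$, is a
stable pair with cokernel $T$. As $T$ varies, $F$ is an extension of flat
families and hence flat, so we get a morphism. Conversely, if
$(F,s)\in\varphi_P^{-1}(y)$ then $s$ identifies $j^*F$ with $j^*\O_C$, and
$F\to j_*j^*F=j_*j^*\O_C$ is injective by purity. So $(F,s)$ comes from exactly
one $T$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{curve}}
Define a constructible map
$$
\psi\colon\coprod_{k\ge0}\Hilb^kX\times P_{m-k}(X,\beta)\longrightarrow\Y_m
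$$
by applying $\varphi_P$ to the pair and adding on the 0-cycle of the finite
subscheme. Fix $y=(C,\sum n_xx)$. By Lemma \ref{fibres},
\begin{align*}
e\big(\varphi_I^{-1}(y)\big)&=\prod_x\big(\text{coefficient of $t^{n_x}$ in }
Z^I(\I_{C,x})\big),\\
e\big(\psi^{-1}(y)\big)&=\prod_x\big(\text{coefficient of $t^{n_x}$ in }
Z^I(\O_{X,x})\,Z^P(\I_{C,x})\big).
\end{align*}
In the second line we have summed over the ways of sharing each $n_x$ between
the finite subscheme and the pair. The rank 1 case of Theorem \ref{local} now
gives
\begin{equation}\label{fibrewise}
e\big(\varphi_I^{-1}(y)\big)=e\big(\psi^{-1}(y)\big)\qquad\text{for every }
y\in\Y_m.
\end{equation}
By \eqref{fubini}, integrating \eqref{fibrewise} over $\Y_m$ gives Theorem
\ref{main}. Integrating it over $\{C\}\times S^nX$, with $m=\chi(\O_C)+n$, gives
Theorem \ref{curve}. \hfill$\square$

\begin{rmk}
The other two forms of the identity in \cite{ST} also follow from
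\eqref{fibrewise}. Their punctual identity is the case $y=(C,nx)$. Their
identity with insertions is its integral over the constructible set of $y$ whose
curve meets a given collection of cycles in $X$.
\end{rmk}

\begin{thebibliography}{KPQ}

\bibitem[Br]{Br} T. Bridgeland, \emph{Hall algebras and curve-counting
invariants}, J. Amer. Math. Soc. \textbf{24} (2011), 969--998.

\bibitem[CC]{CC} P. Caldero and F. Chapoton, \emph{Cluster algebras as Hall
algebras of quiver representations}, Comment. Math. Helv. \textbf{81} (2006),
595--616.

\bibitem[CK]{CK} P. Caldero and B. Keller, \emph{From triangulated categories to
cluster algebras}, Invent. Math. \textbf{172} (2008), 169--211.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical
bases and preprojective algebras II: a multiplication formula}, Compos. Math.
\textbf{143} (2007), 1313--1334.

\bibitem[GK]{GK} A. Gholampour and M. Kool, \emph{Higher rank sheaves on
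threefolds and functional equations}, \'Epijournal G\'eom. Alg\'ebrique
\textbf{3} (2019), Art. 17.

\bibitem[JWY]{JWY} H. Jenne, G. Webb and B. Young, \emph{Double-dimer
condensation and the PT-DT correspondence}, arXiv:2109.11773.

\bibitem[Jo]{Jo} D. Joyce, \emph{Configurations in abelian categories II.
Ringel-Hall algebras}, Adv. Math. \textbf{210} (2007), 635--706.

\bibitem[KPQ]{KPQ} B. Keller, P.-G. Plamondon and F. Qin, \emph{A refined
multiplication formula for cluster characters}, arXiv:2301.01059.

\bibitem[KLT]{KLT} N. Kuhn, H. Liu and F. Thimm, \emph{The 3-fold K-theoretic
DT/PT vertex correspondence holds}, arXiv:2311.15697.

\bibitem[Mac]{Mac} R. MacPherson, \emph{Chern classes for singular algebraic
varieties}, Ann. of Math. \textbf{100} (1974), 423--432.

\bibitem[Pa]{Pa} Y. Palu, \emph{Cluster characters II: a multiplication
formula}, Proc. London Math. Soc. \textbf{104} (2012), 57--78.

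\bibitem[PT]{PT} R. Pandharipande and R. P. Thomas, \emph{Curve counting via
stable pairs in the derived category}, Invent. Math. \textbf{178} (2009),
407--447.

\bibitem[ST]{ST} J. Stoppa and R. P. Thomas, \emph{Hilbert schemes and stable
pairs: GIT and derived category wall crossings}, Bull. Soc. Math. France
\textbf{139} (2011), 297--339. arXiv:0903.1444.

\bibitem[To]{To} Y. Toda, \emph{Curve counting theories via stable objects I.
DT/PT correspondence}, J. Amer. Math. Soc. \textbf{23} (2010), 1119--1157.

\end{thebibliography}
\end{document}
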